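\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tS}{\widetilde{\Sigma}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ann}{Ann}

\title{The Cohen--Lyndon property for free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F50, 20F06, 20F65}
\keywords{Burnside groups, Cohen--Lyndon property, iterated small-cancellation}

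\begin{document}

\begin{abstract}
We prove that a free Burnside group of large exponent $n$ has a presentation with the Cohen--Lyndon property if and only if $n$ is odd. In particular, for large odd $n$, the subgroup of a free group generated by all $n$-th powers has a basis of $n$-th powers. We also show that diagrammatic reducibility does not imply the Cohen--Lyndon property.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which free Burnside groups of large exponent have the \emph{Cohen--Lyndon property}. Let $F$ be the free group on a set $S$ of $m\geq 2$ elements, let $F^n$ be the subgroup generated by all $n$-th powers, and let $B(m,n)=F/F^n$. A presentation $F/N=\langle S\mid \mathcal R\rangle$ has the Cohen--Lyndon property if $N$ has a basis of the form $\{trt^{-1}: r\in\mathcal R,\ t\in T_r\}$, where $T_r$ is a full left transversal of $C_F(r)N$ and $C_F(r)$ is the centraliser of $r$. For $N=F^n$ this strengthens a simple question: $F^n$ is free, and it is generated by $n$-th powers, but is it freely generated by $n$-th powers?

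\begin{theorem}\label{thm:main}
For each $m\geq 2$ there is an $n_0$ such that the following holds for all odd $n\geq n_0$. There exist a set $\cW\subset F$, containing no proper powers, and full left transversals $T_w$ of $\langle w\rangle F^n$, such that
\[
F^n=\mathop{\ast}_{w\in\cW,\ t\in T_w}\langle tw^nt^{-1}\rangle .
\]
The $T_w$ can all be chosen inside a single Schreier transversal of $F^n$. If $n$ is even, then no presentation of $B(m,n)$ has the Cohen--Lyndon property.
\end{theorem}

The even case is a short cohomological observation. The odd case occupies most of the paper and, to our knowledge, was open.

Cohen and Lyndon~\cite{CL63} established their property for one-relator and for metric small-cancellation presentations, and Arenas and Arenas--Duda~\cite{Ar23} established it under the non-metric conditions $C(6)$, $C(4)$--$T(4)$ and $C(3)$--$T(6)$. Relative versions are due to Edjvet and Howie~\cite{EH87} for one-relator products of locally indicable groups, and to Sun~\cite{Su20} for deep Dehn fillings. Sun's theorem refines the free product decompositions of kernels in~\cite{De96,DGO17}. Each of these results concerns a quotient that is taken in one step.

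The group $B(m,n)$, shown to be infinite for large odd $n$ by Novikov and Adian~\cite{NA68}, is instead the limit of infinitely many small-cancellation quotients. Ol'shanskii proved that it has an aspherical presentation, and deduced that the abelianisation of $F^n$ has a basis consisting of classes of $n$-th powers~\cite{Ol91}. That is the abelian form of Theorem~\ref{thm:main}, and it is the closest earlier result. Delzant and Gromov~\cite{DG08} later recast the construction of $B(m,n)$ geometrically. We use their construction, in the form given by Coulon~\cite{Cou14}.

Theorem~\ref{thm:main} follows neither from asphericity nor from a formal iteration of the one-step results. The Cohen--Lyndon property is the strongest of the asphericity conditions compared by Chiswell, Collins and Huebschmann~\cite{CCH81}; as far as we know, it was first separated from diagrammatic asphericity by Biskup~\cite{Bi00}. It turns out that even diagrammatic reducibility~\cite{Ge87} does not imply it.

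\begin{theorem}\label{thm:DR}
The presentation $\langle h,x,t\mid h,\ x^{-1}[h,txt^{-1}]\rangle$ of $\Z$ is diagrammatically reducible, but does not have the Cohen--Lyndon property.
\end{theorem}

Imposing these two relators one after the other gives two one-relator quotients of free groups, and each of them has the Cohen--Lyndon property. So the property can be lost after two steps if the second relator is lifted carelessly to the free group.

Accordingly, we choose the lifts $w\in\cW$ with some care. Let $Z$ be the complex obtained from the Cayley graph of $B(m,n)$ by attaching a single $2$-cell along each cycle labelled $w^n$, for $w\in\cW$. We deduce Theorem~\ref{thm:main} from the following statement, which says that $Z$ can be built from a graph by elementary expansions.

\begin{theorem}\label{thm:order}
For odd $n\geq n_0$, the $2$-cells of $Z$ are embedded, and they can be arranged in a sequence $\Pi_1,\Pi_2,\dots$ in which every $\Pi_k$ has an edge that lies on no earlier cell.
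\end{theorem}

One consequence of Theorem~\ref{thm:main} is that the Burnside relations can be weakened or discarded independently of one another, with an explicit effect on the group.

\begin{corollary}\label{cor:weaken}
Let $n\geq n_0$ be odd, and choose an integer $k(w)\geq 0$ for each $w\in\cW$. The kernel of $\langle S\mid w^{nk(w)},\ w\in\cW\rangle\to B(m,n)$ is a free product of cyclic groups, with one factor $\Z/k(w)\Z$ for each $w\in\cW$ and $t\in T_w$.
\end{corollary}

\begin{remark}
The constant $n_0$ inherited from~\cite{DG08,Cou14} is very large, and we say nothing about small odd exponents. Nor do we claim that the particular periods chosen in~\cite{NA68} or~\cite{Ol91} can serve as $\cW$.
\end{remark}

\subsection{Structure and strategy}
Section~\ref{sec:back} lists the properties of the Delzant--Gromov construction that we need, and explains how an ordering of cells produces a basis. In Section~\ref{sec:main} we choose the relators and prove the central result, Proposition~\ref{prop:three}: seen from any of its vertices, a finite set of cells has a free edge nearby or free edges in three different directions. This confines a finite set of cells to a region determined by its free edges (Lemma~\ref{lem:finite}), and the ordering follows. The Appendix (Section~\ref{sec:app}) verifies the properties listed in Section~\ref{sec:back} and proves Theorem~\ref{thm:DR}.

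\section{Background}\label{sec:back}

\subsection{Hyperbolic notions}
We write $(x|y)_t=\frac12\big(d(x,t)+d(y,t)-d(x,y)\big)$. A space is \emph{$\delta$-hyperbolic} if $(x|z)_t\geq\min\{(x|y)_t,(y|z)_t\}-\delta$ for all $x,y,z,t$. The translation length of an isometry $g$ is $[g]=\inf_x d(x,gx)$. If $g$ is loxodromic, its \emph{axis} $A_g$ is the union of all geodesics joining its two fixed points at infinity.

Throughout, $O(1)$ denotes a quantity bounded in absolute value by a \emph{universal} constant. We use the following standard facts about proper geodesic $1$-hyperbolic spaces without comment; see~\cite{CDP90}. We have $(x|y)_t=d(t,[x,y])+O(1)$. An axis $A_g$ lies within $O(1)$ of each geodesic defining it, and $g$ acts on it as a translation of length $[g]$, up to an error $O(1)$. Nearest-point projection to a geodesic or an axis increases distances by at most $O(1)$. If the projections of $x$ and $y$ are at distance $s$ larger than a universal constant, then a subsegment of $[x,y]$ of length $s-O(1)$ lies within $O(1)$ of that geodesic or axis.

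\subsection{Towers}

\begin{definition}[Towers]\label{def:tower}
Let $0<\eps\leq\frac12$. An \emph{$\eps$-tower of exponent $n$} consists of epimorphisms $F=G_0\to G_1\to\cdots$ together with the following data for each $j\geq 0$:
\begin{itemize}
\item a proper isometric action of $G_j$ on a proper geodesic $1$-hyperbolic space $X_j$, where $X_0$ is the Cayley tree of $F$ with edges of length at most $1$;
\item an equivariant $\eps$-Lipschitz map $\zeta\colon X_j\to X_{j+1}$;
\item a union $\cP_j$ of finitely many conjugacy classes of self-normalising subgroups $E=\langle r\rangle$ of $G_j$, with $r$ loxodromic, such that the subgroups $E^n=\langle r^n\rangle$ generate $K_j=\ker(G_j\to G_{j+1})$.
\end{itemize}
For $E=\langle r\rangle\in\cP_j$, put $A_E=A_r$ and $\tau_E=[r^n]$. Let $\pi_E$ be the nearest-point projection to $A_E$, and let $d_E(x,y)=\diam\big(\pi_E(x)\cup\pi_E(y)\big)$. A pair $(x,y)$ of points of $X_j$ is \emph{reduced} if $d_E(x,y)\leq\frac34\tau_E$ for all $E\in\cP_j$. We require the following for all $j$ and all distinct $E,E'\in\cP_j$.
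\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\diam\pi_E(A_{E'})\leq 1$.
\item\label{T2} $\tau_E\geq 1/\eps$.
\item\label{T3} $\diam\zeta(A_E)\leq 1$.
\item\label{T4} If $g\in K_j$ and $(x,gx)$ is reduced, then $g=1$.
\item\label{T5} If $(x,y)$ is reduced, then $\zeta([x,y])$ lies within distance $1$ of any geodesic $[\zeta x,\zeta y]$.
\end{enumerate}
\end{definition}

The next proposition is derived from~\cite{DG08,Cou14} in Section~\ref{subsec:DG}.

\begin{proposition}\label{prop:tower}
Given $m\geq 2$ and $\eps\in(0,\frac12]$, for every sufficiently large odd $n$ there is an $\eps$-tower of exponent $n$ whose direct limit is $B(m,n)$.
\end{proposition}

\subsection{Free edges and bases}
From now on, \emph{cell} means $2$-cell. Let $\Sigma$ be a set of cells in a $2$-complex. An edge is \emph{free} in $\Sigma$ if the boundary paths of the cells of $\Sigma$ traverse it exactly once in total. A \emph{free vertex} is an endpoint of a free edge.

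Ordering the relator cycles of a Cayley graph to obtain the Cohen--Lyndon property is the method of~\cite{Ar23}, where each cycle meets the union of its predecessors in a contractible set. We use a variant that asks only for one new edge.

\begin{lemma}\label{lem:basis}
Let $Z$ be a simply-connected $2$-complex with $1$-skeleton $\Gamma$ and a base vertex. Suppose that its cells form a sequence $\Pi_1,\Pi_2,\dots$ such that $\Pi_k$ has an edge $e_k$ which is free in $\{\Pi_1,\dots,\Pi_k\}$. Then $\Gamma$ has a spanning tree with the following property. If $\gamma_k$ is the loop that runs in the tree from the base vertex to any chosen vertex of $\Pi_k$, goes once around $\partial\Pi_k$, and returns, then $\{\gamma_k\}$ is a basis of $\pi_1\Gamma$.
\end{lemma}

\begin{proof}
The path $\partial\Pi_k-e_k$ joins the endpoints of $e_k$, and traverses $e_l$ only if $l<k$. By induction on $k$, these endpoints are therefore joined in $\Gamma-\{e_1,e_2,\dots\}$. Hence $\Gamma$ has a spanning tree containing no $e_k$.

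Let $\{x_e\}$ be the associated basis of $\pi_1\Gamma$, and let $\mathcal B$ consist of those $x_e$ with $e\notin\{e_1,e_2,\dots\}$. Then $\gamma_k=ux_{e_k}^{\pm1}v$ with $u,v\in\langle\mathcal B,x_{e_1},\dots,x_{e_{k-1}}\rangle$. So $\mathcal B\cup\{\gamma_1,\dots,\gamma_k\}$ is a basis of $\langle\mathcal B,x_{e_1},\dots,x_{e_k}\rangle$ for every $k$, and $\mathcal B\cup\{\gamma_1,\gamma_2,\dots\}$ is a basis of $\pi_1\Gamma$. Thus $\pi_1Z$ is free on $\mathcal B$, which forces $\mathcal B=\emptyset$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Fix a number $L$ that is large compared with the universal constants hidden in the terms $O(1)$ below; none of those constants depends on $L$. Put $R=10^3L$ and $\eps=10^{-3}/R$, and fix an $\eps$-tower of exponent $n$ with limit $G=G_\infty$. By~\ref{T2}, a pair $(x,y)$ is reduced as soon as
\begin{equation}\label{eq:red}
d_E(x,y)\leq\tfrac12\tau_E+250R\quad\text{for all }E\in\cP_j .
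\end{equation}

\begin{notation}
For $j\leq\infty$, let $\Gamma_j$ be the Cayley graph of $G_j$ with respect to $S$. For finite $j$, let $o_j\in X_j$ be the image of the vertex $1\in X_0$. Whenever we apply a metric notion to a vertex $g$ of $\Gamma_j$, we mean the point $go_j\in X_j$; the word metric is never used. Adjacent vertices are then at distance at most $1$, and each ball contains finitely many vertices.
\end{notation}

We begin by choosing the relators.

\begin{definition}[Lines]
For $w\in F$, write $w_k$ for its image in $G_k$. We call $w$ \emph{$j$-straight} if $w_j$ is loxodromic and, for each $k<j$, we have $[w_k]\leq[gw_k]+1$ for all $g\in K_k$. A \emph{line} in $\Gamma_j$ is the image of the axis in the tree $\Gamma_0$ of a $j$-straight element.
\end{definition}

By choosing preimages one level at a time, we see that every loxodromic element of $G_j$ is the image of a $j$-straight element. Straightness is invariant under conjugation. Since $\zeta$ is Lipschitz, a $j$-straight element is also $k$-straight for $k<j$.

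\begin{lemma}\label{lem:lines}
Let $w$ be $j$-straight and, for $k\leq j$, let $\ell_k$ be the corresponding line in $\Gamma_k$. Then $\ell_k$ is an embedded path at Hausdorff distance $O(1)$ from $A_{w_k}$. If $k<j$, then $\diam\pi_E(\ell_k)\leq\frac12\tau_E+O(1)$ for all $E\in\cP_k$.
\end{lemma}

\begin{proof}
Let $k<j$, $g=w_k$ and $E\in\cP_k$. Suppose that $s=\diam\pi_E(A_g)\geq\frac12\tau_E+2c$, where $c$ is a large universal constant. Then $A_g$ stays within $O(1)$ of $A_E$ along a segment of length $s-O(1)$.

If $[g]\leq s-c$, then $gA_E$ and $A_E$ stay within $O(1)$ of each other along a segment of length $c-O(1)$. By~\ref{T1}, $g$ normalises $E$. Hence $g\in E$ and $w_{k+1}$ has finite order, which is absurd.

So $[g]>\frac12\tau_E+c$. Orient the segment in the direction of $g$, let $x$ be its initial point, and let $x'$ be its point at distance $\frac12\tau_E+c$ from $x$. Let $h$ be the generator of $E^n$ that translates in the opposite direction. Then
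\[
[hg]\leq d(x,hx')+d(x',gx)\leq\big(\tfrac12\tau_E-c\big)+\big([g]-\tfrac12\tau_E-c\big)+O(1)=[g]-2c+O(1),
\]
contradicting straightness. We conclude that
\begin{equation}\label{eq:half}
\diam\pi_E(A_{w_k})\leq\tfrac12\tau_E+O(1).
\end{equation}

In particular, any two points of $A_{w_k}$ form a reduced pair. Let $p\in A_{w_k}$. Applying~\ref{T5} to $(w_k^{-i}p,w_k^ip)$ and letting $i\to\infty$ shows that $\zeta p$ lies within $O(1)$ of $A_{w_{k+1}}$. Let $a_k$ be the largest distance from a vertex of $\ell_k$ to $A_{w_k}$. Then $a_0=0$ and $a_{k+1}\leq\frac12a_k+O(1)$, so $a_k=O(1)$ for all $k\leq j$. As $\ell_k$ is a $w_k$-invariant path with steps of length at most $1$, it also passes within $O(1)$ of every point of $A_{w_k}$.

The bound on $\pi_E(\ell_k)$ now follows from~\eqref{eq:half}. Hence, for $k<j$, any two vertices of $\ell_k$ form a reduced pair, and $\ell_k\to\Gamma_{k+1}$ is injective by~\ref{T4}.
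\end{proof}

\begin{definition}[The relators and their complexes]\label{def:complex}
For each $k$ and each conjugacy class in $\cP_k$, choose a cyclically reduced $k$-straight word $w$ such that $E=\langle w_k\rangle$ belongs to that class. Let $\cW$ be the set of all chosen words. Let $\ell_E$ be the line of $w$ in $\Gamma_k$, and put $\ell_{gEg^{-1}}=g\ell_E$; this is well defined because $E$ is self-normalising.

For $j\leq\infty$, let $Z_j$ be obtained from $\Gamma_j$ as follows. For each $k<j$ and each orbit of $\ker(G_k\to G_j)$ on $\cP_k$, pick $E$ in the orbit, and attach one cell along the image of the circle $\ell_E/E^n$. This cell has \emph{rank} $k+1$. We write $Z=Z_\infty$.
\end{definition}

No $w\in\cW$ is a proper power, again because $E$ is self-normalising. We have $G=\langle S\mid w^n,\ w\in\cW\rangle$, so $Z$ is simply-connected. For finite $j$, the complex $Z_j$ is locally finite.

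\begin{lemma}\label{lem:cells}
For $j\leq\infty$, the boundary of each cell of $Z_j$ is an embedded cycle. For finite $j$, it has diameter $O(1)$.
\end{lemma}

\begin{proof}
The bound on the diameter follows from Lemma~\ref{lem:lines} and~\ref{T3}. Let $E\in\cP_k$, and suppose that $x$ and $gx$ are vertices of $\ell_E$, where $g\in K_k$. After multiplying $g$ on the left by an element of $E^n$, we have $d(x,gx)\leq\frac12\tau_E+O(1)$. By~\ref{T1}, $d_{E'}(x,gx)=O(1)$ for $E'\neq E$. So $(x,gx)$ is reduced, and $g=1$. Thus $\ell_E/E^n$ embeds in $\Gamma_{k+1}$. At each later level any two of its vertices form a reduced pair, so it remains embedded by~\ref{T4}.
\end{proof}

We can now state the main technical result. The line in its statement is needed for the induction, where it will represent a cell of the next rank.

\begin{proposition}\label{prop:three}
Let $j$ be finite, let $\Sigma$ be a finite set of cells of $Z_j$, and let $y$ be a vertex of one of them. Let $\ell$ be a line in $\Gamma_j$, or the empty set. Then there are vertices $a_1,a_2,a_3$, not necessarily distinct, such that
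\begin{enumerate}
\item each $a_p$ is an endpoint of a free edge of $\Sigma$ that is not contained in $\ell$, and
\item $(a_p|a_q)_y\leq L$ whenever $p\neq q$.
\end{enumerate}
\end{proposition}

For $j=0$ there are no cells and nothing to prove. \emph{Until the end of the proof of the proposition, we assume that it holds for $j$, and we fix a finite set $\Sigma$ of cells of $Z_{j+1}$.}

\begin{notation}
Consider the preimage of the boundary of a cell of $\Sigma$ under the covering $\Gamma_j\to\Gamma_{j+1}$. By Lemma~\ref{lem:cells}, its components are boundaries of cells of $Z_j$ if the rank is at most $j$, and are lines $\ell_E$ with $E\in\cP_j$ if the rank is $j+1$. We call these cells and lines \emph{sheets}, and write $\tS$ for the set of all sheets. An edge of $\Gamma_j$ is \emph{free} in $\tS$ if it lies on exactly one sheet. This happens exactly when its image is free in $\Sigma$. For a vertex $x$ of $\tS$, let $\Ann(x)$ be the set of vertices $b$ of $\tS$ with $R\leq d(x,b)\leq 2R$.
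\end{notation}

The first step is to show that $\tS$ branches wherever it has no free edges.

\begin{lemma}\label{lem:branch}
Let $x$ be a vertex of $\tS$ with no free vertex of $\tS$ within distance $2R$. Then there are $b_1,b_2,b_3\in\Ann(x)$ with $(b_p|b_q)_x\leq 10L$ for $p\neq q$.
\end{lemma}

\begin{proof}
Suppose not. A maximal subset of $\Ann(x)$ whose pairwise products at $x$ are at most $10L$ then has at most two elements $c_p$, and every $b\in\Ann(x)$ satisfies $(b|c_p)_x>10L$ for some $p$. Put
\[
U_p=\{z:(z|c_p)_x\geq 2L\},\qquad U=\textstyle\bigcup_pU_p .
\]
Then $\Ann(x)\subset U$. Among any three points of $U$, two lie in the same $U_p$, and so have product greater than $L$ at $x$.

Consider a line $\ell_E\in\tS$ that meets the ball $B(x,R)$. By Lemma~\ref{lem:lines}, it contains vertices $b,b'\in\Ann(x)$ on opposite sides of $\pi_E(x)$, so that $(b|b')_x=d(x,\ell_E)+O(1)$. If $d(x,\ell_E)\geq 3L$, then $(z|b)_x\geq 3L-O(1)$ for all $z\in\ell_E$, and hence $\ell_E\subset U$. If $d(x,\ell_E)<3L$, then $b$ and $b'$ cannot both have product greater than $10L$ with the same $c_p$. In this case there are two points $c_1,c_2$, and $A_E$ passes within $O(1)$ of the points of $[x,c_1]$ and $[x,c_2]$ at distance $10L$ from $x$. These two points are at least $14L-O(1)$ apart, so by~\ref{T1} there is at most one such $E$. Let $\ell'$ be its line, or the empty set if there is none.

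Let $\Sigma'$ be the finite set of cells in $\tS$ that meet $B(x,R)$. The vertex $x$ lies on one of them. Indeed, the only line of $\tS$ that can contain $x$ is $\ell'$, and an edge of $\ell'$ at $x$ is not free, so it lies on a cell as well.

Apply Proposition~\ref{prop:three} to $\Sigma'$, $x$ and $\ell'$. Let $a$ be one of the three resulting vertices, and let $e$ be the corresponding edge. Since $d(x,a)\leq R+O(1)$, the edge $e$ is not free in $\tS$. So it lies on a sheet that is neither $\ell'$ nor a member of $\Sigma'$. If $d(x,a)>R$, then $a\in\Ann(x)\subset U$. Otherwise that sheet is a line which meets $B(x,R)$ and differs from $\ell'$, and again $a\in U$. Thus $U$ contains three points whose pairwise products at $x$ are at most $L$, a contradiction.
\end{proof}

Next we follow the branches, never running along one axis for long, until they reach free edges.

\begin{lemma}\label{lem:explore}
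Let $y$ be a vertex of $\tS$, and let $z\in X_j$. There are free vertices $a_1,a_2,a_3$ of $\tS$ such that, for all $p\neq q$ and all $E\in\cP_j$,
\[
(a_p|a_q)_y\leq 7R,\qquad (a_p|z)_y\leq 4R,\qquad d_E(y,a_p)\leq 20R .
\]
\end{lemma}

\begin{proof}
If some free vertex lies within $4R$ of $y$, take each $a_p$ to be that vertex. Otherwise, Lemma~\ref{lem:branch} applies at $y$ and at every vertex of $\Ann(y)$. We will use the following consequence of hyperbolicity: if $b_1,b_2,b_3$ are given by Lemma~\ref{lem:branch} at $x$, and $u$ is any point, then $(b_p|u)_x>11L$ for at most one $p$.

A \emph{chain} is a sequence $y=x_0,x_1,\dots$ such that $x_{i+1}\in\Ann(x_i)$ and $(x_{i-1}|x_{i+1})_{x_i}\leq 11L$. Since $R=10^3L$, the usual induction with the four-point inequality gives, for $h<i<k$,
\begin{equation}\label{eq:chain}
(x_h|x_k)_{x_i}\leq 11L+2 .
\end{equation}
Consequently $(x_{h+1}|x_k)_{x_h}\geq R-12L$ and $d(x_h,x_{i+1})\geq d(x_h,x_i)+R-24L$.

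Among the three vertices provided at $y$, choose two, $b$ and $b'$, whose products with $z$ at $y$ are at most $11L$. Among those provided at $b$, choose two, $c$ and $c'$, that extend $(y,b)$ to chains. Likewise, extend $(y,b')$ by a vertex $c''$.

We prolong each of the chains $(y,b,c)$, $(y,b,c')$ and $(y,b',c'')$ by the following rule, for as long as its last vertex $x_i$ has no free vertex within distance $2R$. By~\ref{T1}, at most one axis $A_E$ passes within $12L$ of both $x_{i-1}$ and $x_i$. If there is one, let $u$ be a point of $A_E$ at distance $2R$ from $\pi_E(x_i)$, on the side away from $x_{i-1}$. If there is none, let $u=x_{i-1}$. Now choose $x_{i+1}$ among the three vertices provided at $x_i$, so that its products at $x_i$ with $x_{i-1}$ and with $u$ are both at most $11L$.

When $A_E$ exists, a vertex of $\Ann(x_i)$ within $12L$ of $A_E$ has product at least $R-100L$ with $x_{i-1}$ or with $u$. The rule therefore guarantees that
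\begin{equation}\label{eq:turn}
\text{for $i\geq 2$, no axis $A_E$ passes within $12L$ of each of $x_{i-1},x_i,x_{i+1}$.}
\end{equation}
It follows that $d_E(x_h,x_k)\leq 15R$ for all $h<k$ and all $E$. Otherwise a subsegment of $[x_h,x_k]$ of length $15R-O(1)$ would lie within $O(1)$ of $A_E$. By~\eqref{eq:chain}, six consecutive vertices of the chain would then lie within $12L$ of $A_E$, contradicting~\eqref{eq:turn}.

So the vertices of a chain are distinct and form reduced pairs. By~\ref{T4}, they have distinct images in $\Gamma_{j+1}$. As $\Sigma$ is finite, the three chains stop, say at $f_1,f_2,f_3$. By~\eqref{eq:chain} and the choice of the first two steps, each of
\[
(f_1|f_2)_b,\quad (f_1|f_3)_y,\quad (f_2|f_3)_y,\quad (f_p|z)_y
\]
is at most $12L$. In particular $(f_1|f_2)_y\leq 2R+12L$. It remains to take for $a_p$ a free vertex within $2R$ of $f_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
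We carry out the inductive step. Let $\bar y$ be a vertex of $\Sigma$, with lift $y\in\Gamma_j$, and let $\bar\ell$ be a line in $\Gamma_{j+1}$ or the empty set. The preimage of $\bar\ell$ is $K_j\ell$, where $\ell$ is empty or, by Lemma~\ref{lem:lines}, is a line with $\diam\pi_E(\ell)\leq\frac12\tau_E+O(1)$ for all $E\in\cP_j$.

Suppose that $y'$ is a vertex of $\tS$ with $d(\zeta y,\zeta y')=O(1)$, and that $a_1,a_2,a_3$ are given by Lemma~\ref{lem:explore} at $y'$. Each pair $(a_p,a_q)$ is reduced, and for $p\neq q$ the geodesic $[a_p,a_q]$ passes within $8R$ of $y'$. Since $8R\eps\leq 1$, condition~\ref{T5} shows that the images of the $a_p$ in $\Gamma_{j+1}$ have pairwise products $O(1)\leq L$ at $\bar y$. So it suffices to arrange that no $a_p$ lies on $K_j\ell$.

If no vertex $v\in K_j\ell$ satisfies $d_E(y,v)\leq 20R$ for all $E$, then $y'=y$ works. Otherwise, after replacing $\ell$ by a $K_j$-translate, we have
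\begin{equation}\label{eq:norm}
\diam\pi_E(\ell\cup\{y\})\leq\tfrac12\tau_E+21R\quad\text{for all }E\in\cP_j .
\end{equation}
We then look for a vertex $y'$ of $\tS$ such that
\begin{equation}\label{eq:yprime}
d(\zeta y,\zeta y')=O(1),\qquad d(y',\ell)\geq 5R,\qquad d_E(y',v)\leq\tfrac12\tau_E+50R
\end{equation}
for all $v\in\ell$ and all $E\in\cP_j$. Given such a $y'$, apply Lemma~\ref{lem:explore} at $y'$, with $z$ a vertex of $\ell$. Every $v\in\ell$ satisfies $(v|z)_{y'}\geq 5R-O(1)$, so $a_p\notin\ell$. If $a_p=gv$ with $v\in\ell$ and $g\in K_j$, then $(v,gv)$ is reduced by~\eqref{eq:red}, so $g=1$. Hence $a_p\notin K_j\ell$, as required. There are three cases.

\textbf{The line $\ell$ is far away.} If $d(y,\ell)\geq 5R$, take $y'=y$.

\textbf{A line $\ell_E\in\tS$ meets $B(y,20R)$.} Take $y'\in\ell_E$ at distance $6R+O(1)$ beyond one end of the part of $A_E$ spanned by $\pi_E(\ell\cup\{y\})$. The first condition in~\eqref{eq:yprime} follows from~\ref{T3}, and the second from the fact that $\pi_E$ increases distances by at most $O(1)$. The third holds for $E$ by~\eqref{eq:norm}. It holds for $E'\neq E$ because $d_{E'}(y,y')\leq 20R+O(1)$, by~\ref{T1}.

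\textbf{Neither of the above.} Let $\Sigma'$ be the set of sheets that meet $B(y,20R)$; all of them are cells. Apply the induction hypothesis to $\Sigma'$, $y$ and $\ell$, obtaining vertices $b_1,b_2,b_3$ on edges $e_1,e_2,e_3$.

Suppose that $d(y,b_p)\leq 20R$ for some $p$. Then $e_p$ is free in $\tS$. It is not contained in $\ell$, and by~\eqref{eq:norm} and~\ref{T4} it meets no other $K_j$-translate of $\ell$. Since $20R\eps\leq 1$, the proposition then holds directly, with all three vertices equal to the image of $b_p$.

Otherwise $20R<d(y,b_p)\leq 21R$ for all $p$. Recall that $d(y,\ell)<5R$ and that $\ell$ is within $O(1)$ of a geodesic. If every $b_p$ were within $5R$ of $\ell$, then two of them would project to that geodesic on the same side of the projection of $y$, at distance at least $10R-O(1)$ from it. Their product at $y$ would exceed $L$. So some $b_p$ is at distance at least $5R$ from $\ell$, and $y'=b_p$ satisfies~\eqref{eq:yprime}.
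\end{proof}

The induction is complete, so Lemma~\ref{lem:explore} is now available at every level. We use it to pass to the limit.

\begin{lemma}\label{lem:finite}
Let $C$ be a finite set of vertices of $Z$. Let $H(C)$ be the union of all finite sets of cells of $Z$ whose free vertices all lie in $C$. Then $H(C)$ is finite, and $H(\emptyset)=\emptyset$.
\end{lemma}

\begin{proof}
Lift $C$ to a finite subset of $F$, and let $C_j$ be the image of this subset in $\Gamma_j$. Let $\Sigma$ be a finite set of cells of $Z$ whose free vertices lie in $C$. The graph $\Gamma_\infty$ is the direct limit of the $\Gamma_j$. Hence, for all large $j$, there is a set $\Sigma_j$ of cells of $Z_j$ that maps bijectively to $\Sigma$, and whose union with $C_j$ embeds in $Z$. The free vertices of $\Sigma_j$ lie in $C_j$. If $C=\emptyset$, then Proposition~\ref{prop:three} gives $\Sigma=\emptyset$.

Let $C\neq\emptyset$, and choose $j_0$, depending only on $C$, with $\diam C_{j_0}\leq 1$. Let $N_j$ be the set of vertices of $\Gamma_j$ within $8R$ of $C_j$. We prove the following for $j\geq j_0$: if a finite set $\Sigma_{j+1}$ of cells of $Z_{j+1}$ has its free vertices in $C_{j+1}$, then it is the image of a finite set $\Sigma_j$ of cells of $Z_j$ that has its free vertices in $C_j$ and all its vertices in $N_j$.

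The free vertices of $\tS_{j+1}$ lie in $K_jC_j$. Let $y$ be any vertex of $\tS_{j+1}$. Lemma~\ref{lem:explore} provides $a_1\in gC_j$ and $a_2\in g'C_j$, with $g,g'\in K_j$. The vertex $g'g^{-1}a_1$ lies within distance $1$ of $a_2$, so $(a_1,g'g^{-1}a_1)$ is reduced and $g=g'$. Hence $d(a_1,a_2)\leq 1$, and
\[
d(y,a_1)\leq(a_1|a_2)_y+1\leq 8R .
\]
Thus all vertices of $\tS_{j+1}$ lie in $K_jN_j$. By~\ref{T4}, the sets $gN_j$ with $g\in K_j$ are more than $R$ apart from one another. Each sheet is connected, so it lies in just one of them, and in particular no sheet is a line. The sheets that lie in $N_j$ form the required set $\Sigma_j$.

Descending to $j_0$, we find that all vertices of $\Sigma$ lie in the image of $N_{j_0}$, and that all its cells have rank at most $j_0$. Only finitely many cells of $Z$ satisfy these conditions.
\end{proof}

We now assemble these results. By Proposition~\ref{prop:tower}, for all sufficiently large odd $n$ we may take $G=B(m,n)$.

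\begin{proof}[Proof of Theorem~\ref{thm:order}]
The cells are embedded by Lemma~\ref{lem:cells}. Exhaust the vertex set of $Z$ by finite sets $\emptyset=C^0\subset C^1\subset\cdots$, and put $H_i=H(C^i)$. By Lemma~\ref{lem:finite}, the sets $\emptyset=H_0\subset H_1\subset\cdots$ are finite. Every cell belongs to some $H_i$, since its vertices lie in some $C^i$. A free edge of a union is free in one of its terms, so the free vertices of $H_i$ lie in $C^i$.

Let $\Sigma$ be a non-empty subset of $H_{i+1}-H_i$. By the definition of $H_i$, the set $\Sigma\cup H_i$ has a free edge with an endpoint outside $C^i$. This edge is not free in $H_i$, so it lies on a cell of $\Sigma$. We can therefore pass from $H_{i+1}$ to $H_i$ by removing one cell at a time, so that each cell has a free edge at the moment of its removal. List the cells of $H_{i+1}-H_i$ in the reverse order, and concatenate these lists for $i=0,1,2,\dots$.
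\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large and odd. By Definition~\ref{def:complex}, the cells of $Z$ correspond to the pairs consisting of a word $w\in\cW$ and a left coset of $\langle w\rangle F^n$. The boundary of such a cell reads $w^n$ from any vertex in that coset. Choose one such vertex for each cell, and apply Lemma~\ref{lem:basis} to the ordering of Theorem~\ref{thm:order}. The labels of the reduced paths from $1$ in the spanning tree form a Schreier transversal of $F^n=\pi_1\Gamma_\infty$. The loop $\gamma_k$ reads $tw^nt^{-1}$, where $t$ is the element of this transversal that represents the chosen vertex of $\Pi_k$. This gives the required basis.

Let $n$ be even, and let $a,b\in S$ be distinct. Looking at the abelianisation, we see that $a^{n/2}$ and $b^{n/2}$ are distinct involutions in $B=B(m,n)$ whose product has even order. The dihedral group that they generate thus contains a subgroup $V\cong(\Z/2)^2$. The relation module $M$ of any presentation of $B$ fits into an exact sequence $0\to M\to P_1\to P_0\to\Z\to 0$, in which $P_0$ and $P_1$ are free $\Z B$-modules. Hence
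\[
\operatorname{Ext}^1_{\Z V}(M,\Z)\cong H^3(V;\Z)\cong\Z/2 .
\]
If the presentation had the Cohen--Lyndon property, then $M$ would be a permutation module. The left-hand side would then be a product of groups $H^1(V';\Z)=0$ with $V'\leq V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weaken}]
Every conjugate of $w^n$ in $F$ is conjugate in $F^n$ to some $tw^nt^{-1}$ with $t\in T_w$. So the kernel is obtained from the free product in Theorem~\ref{thm:main} by killing the $k(w)$-th power of each generator $tw^nt^{-1}$.
\end{proof}

\section{Appendix: the Burnside tower and a reducible example}\label{sec:app}

\subsection{The Burnside tower}\label{subsec:DG}

The \emph{cone} of radius $\rho$ over a geodesic space $Y$ is $Y\times[0,\rho]$ with $Y\times\{0\}$ collapsed to an \emph{apex}. The distance $s$ between $(y,t)$ and $(y',t')$ is given by
\begin{equation}\label{eq:cone}
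\cosh s=\cosh t\cosh t'-\sinh t\sinh t'\cos\min\big\{\pi,\ d_Y(y,y')/\sinh\rho\big\}.
\end{equation}
A geodesic between two points of $Y=Y\times\{\rho\}$ either consists of two radii, or misses the apex and projects radially to a geodesic of $Y$ of length at most $\pi\sinh\rho$~\cite[Chapter~I.5]{BH99}. The \emph{cone-off} $(\dot X,\dot d)$ of a space $X$ over a family of subspaces is obtained by attaching such a cone to each subspace, taken with its induced length metric. It carries the resulting length metric.

The following theorem collects what we need from~\cite{DG08} and~\cite{Cou14}; see in particular Proposition~3.15 and Theorem~6.11 of~\cite{Cou14}, and the application to periodic groups given there. In this construction, the rescaling factor and the lower bound for stable translation lengths depend only on an auxiliary integer, which may be fixed before $n$ is chosen; see~\cite[\S4]{Cou18}. This is why $\lambda_0$ and $T_0$ can be prescribed independently.

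\begin{theorem}[Delzant--Gromov, Coulon]\label{thm:DG}
Fix $m\geq 2$. There are constants $\delta_1\geq 1$, $\Delta_1$ and $\rho\geq 10^{10}\delta_1$ with the following property. Given $\lambda_0,T_0>0$, for every sufficiently large odd $n$ there are a number $\lambda\in(0,\lambda_0]$, epimorphisms $F=G_0\to G_1\to\cdots$ with limit $B(m,n)$, and spaces $X_j$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $G_j$ acts properly and cocompactly on the proper geodesic $\delta_1$-hyperbolic space $X_j$, and its elementary subgroups are cyclic. The space $X_0$ is the Cayley tree of $F$, with edges of length at most $\Delta_1$.
\item Let $\cP_j$ consist of the subgroups $E=\langle r\rangle$ such that $r\in G_j$ is loxodromic, is not a proper power, and has $[r]\leq 1000\delta_1$. The subgroups $E^n$ generate $K_j=\ker(G_j\to G_{j+1})$, and $\lambda[h]\geq T_0$ for $1\neq h\in E^n$.
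\item Let $Y_E$ be the closed $10\delta_1$-neighbourhood of $A_E$. For $E\neq E'$, the $5\delta_1$-neighbourhoods of $Y_E$ and $Y_{E'}$ meet in a set of diameter at most $\Delta_1$.
\item The cone-off $\dot X$ of radius $\rho$ of the rescaled space $\lambda X_j$ over the $Y_E$ is $\delta_1$-hyperbolic, and $X_{j+1}=\dot X/K_j$.
\item $K_j$ acts freely on the complement of the apices, and the stabiliser in $K_j$ of the apex $v_E$ over $Y_E$ is $E^n$. If $p\in\dot X$ is at distance at least $\rho/10$ from every apex, then $\dot X\to X_{j+1}$ is isometric on $B(p,\rho/20)$.
\end{enumerate}
\end{theorem}

Only~\ref{T4} and~\ref{T5} require work. They are forms of Greendlinger's Lemma, and closely related lifting statements appear in~\cite{Cou18}. Step 2 below is a standard fact about coned-off spaces; compare~\cite{KR14}.

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
Let $\zeta$ be the composition $X_j\to\lambda X_j\to\dot X\to X_{j+1}$. It is equivariant and $\lambda$-Lipschitz, and $\diam\zeta(A_E)\leq 2\rho$.

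In Steps 1--4 we measure $d$, $d_E$ and $\tau_E$ in $X=\lambda X_j$. This does not change which pairs are reduced. We take $\lambda_0$ so small that $X$ is $1$-hyperbolic, that $Y_E$ lies within distance $1$ of $A_E$, and that $\diam\pi_E(Y_{E'})\leq 1$ for $E\neq E'$. The letters $C,C_1,C_2$ denote constants that depend only on $\delta_1$ and $\rho$.

A path in $\dot X$ is \emph{standard} if it is a finite concatenation of geodesics of $X$ and of cone geodesics with endpoints in $X$. It is \emph{short} if, in addition, its length exceeds the $\dot d$-distance between its endpoints by at most $1$. Any two points of $X$ are joined by a short path.

\textbf{Step 1: projections of standard paths.} A standard path of length $l$ can be cut, at points of $X$, into $O(1)\cdot(l+1)$ pieces, each of which has length at most $1$ or is a single cone geodesic. By~\eqref{eq:cone}, the endpoints of a piece of length at most $1$ are at $d$-distance at most $2$.

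Let $\pi_\gamma$ be the projection to a geodesic segment $\gamma$ of $X$. Each set $\pi_\gamma(Y_E)$ either has $d$-diameter $O(1)$ or lies within $O(1)$ of $Y_E$. So the projections of the endpoints of a piece are at $\dot d$-distance at most some $C_1$, and
\begin{equation}\label{eq:retract}
\dot d(\pi_\gamma z,\pi_\gamma z')\leq C\big(\dot d(z,z')+1\big)\quad\text{for all }z,z'\in X .
\end{equation}
Similarly, a cone geodesic that misses $v_E$ moves $\pi_E$ by at most $\pi\sinh\rho+O(1)$. Hence, if a standard path of length $l$ from $z$ to $z'$ misses $v_E$, then
\begin{equation}\label{eq:miss}
d_E(z,z')\leq C(l+1).
\end{equation}

\textbf{Step 2: if $\sigma$ is a short path from $x$ to $y$, then each point of $\gamma=[x,y]$ is within $\dot d$-distance $C_2$ of $\sigma\cap X$.} By Step 1, any two points $p,q\in\gamma$ are joined by a sequence in $\gamma$ with $O(1)\cdot(\dot d(p,q)+1)$ steps, each of $\dot d$-length at most $C_1$. Such a sequence $x=p_0,\dots,p_k=y$ with the fewest steps is therefore a uniform quasi-geodesic of $\dot X$, and lies within $C$ of $\sigma$.

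Any $p\in\gamma$ lies between $p_i$ and $p_{i+1}$ for some $i$. Applying~\eqref{eq:retract} to the segment $[p_i,p]$ and the points $p_i,p_{i+1}$ gives $\dot d(p_i,p)\leq C$. Finally, each point of $\sigma$ is within $\rho$ of $\sigma\cap X$.

\textbf{Step 3: if a short path $\sigma$ from $x$ to $q\in Y_E$ misses $v_E$, then $d_E(x,q)\leq C$.} The geodesic $[x,q]$ contains a point $x'$ within $O(1)$ of $\pi_E(x)$. Fix a constant $M>C_2+1$, depending only on $\delta_1$ and $\rho$, with $M\geq\dot d(x',v_E)$. If $\dot d(x,v_E)\leq M$, then $\sigma$ has bounded length and~\eqref{eq:miss} applies.

Otherwise, choose $p\in[x,x']$ with $\dot d(p,v_E)=M$; then $d_E(x,p)=O(1)$. By Step 2, a standard path of length at most $C_2+1$ joins $p$ to some $p'\in\sigma\cap X$, and this path misses $v_E$. The part of $\sigma$ from $p'$ to $q$ has length at most $C_2+M+\rho+1$. Now apply~\eqref{eq:miss} to these two paths.

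\textbf{Step 4: reduced pairs.} Let $(x,y)$ be reduced, and let $\sigma$ be a short path from $x$ to $y$. We claim that, if $T_0$ is large, then the map $\dot X\to X_{j+1}$ preserves the distance between the endpoints $p,q$ of any subpath of $\sigma$ of length at most $\rho/20$.

By Theorem~\ref{thm:DG}(v), we may assume that the subpath lies in some $B(v_E,\rho/5)$. It then lies on a single cone geodesic of $\sigma$, running from $z$ to $z'$, say. Distinct apices are at least $2\rho$ apart, so the distance between the images of $p$ and $q$ is $\min_{h\in E^n}\dot d(p,hq)$. Moreover, $\dot d$ agrees with the cone metric on $B(v_E,\rho/5)$.

Suppose that this minimum is less than $\dot d(p,q)$. By~\eqref{eq:cone}, the radial projections $p^*,q^*\in Y_E$ satisfy $d(p^*,hq^*)<\pi\sinh\rho$ for some $h\neq 1$. Hence $d(p^*,q^*)\geq\tau_E-C>\pi\sinh\rho$. So the cone geodesic consists of two radii, and $\{p^*,q^*\}=\{z,z'\}$. Being short, $\sigma$ passes through $v_E$ only once, so Step 3 bounds both $d_E(x,z)$ and $d_E(z',y)$. Therefore $d_E(x,y)\geq\tau_E-C>\frac34\tau_E$. This contradiction proves the claim.

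The image $\bar\sigma$ of $\sigma$ in $X_{j+1}$ is thus a $(\rho/20)$-local $(1,1)$-quasi-geodesic. As $\rho\geq 10^{10}\delta_1$, it is a global quasi-geodesic, with multiplicative constant $2$ and additive constant less than $\rho/20$~\cite[Chapter~3]{CDP90}. Together with Step 2, this shows that $\zeta([x,y])$ lies within $C$ of any geodesic $[\zeta x,\zeta y]$.

If $y=gx$ with $g\in K_j$, then $\bar\sigma$ is closed, so its length is at most $\rho/20$. The claim gives $gx=x$, and then $g=1$ by Theorem~\ref{thm:DG}(v).

We have proved~\ref{T4}. The hyperbolicity constants of the $X_j$, the edge length in $X_0$, and the quantities in~\ref{T1}, \ref{T3} and~\ref{T5} are all bounded by a constant $D$ that depends only on $\delta_1$, $\Delta_1$ and $\rho$. Divide the metric of every $X_j$ by $D$. If $\lambda_0\leq\eps$ and $T_0\geq D/\eps$, then the result is an $\eps$-tower.
\end{proof}

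\subsection{The reducible example}

A presentation is \emph{diagrammatically reducible} if every spherical diagram over it contains a cancellable pair, that is, two faces which are mirror images of each other across a common edge. The following argument shows that the existence of free edges is not enough for the Cohen--Lyndon property, without a finiteness statement such as Lemma~\ref{lem:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:DR}]
The universal cover of the presentation complex is a line of $t$-edges, with loops $h_i$ and $x_i$ at the vertex $i\in\Z$. Suppressing $t$-edges, its cells are attached along $h_i$ and along $r_i=x_i^{-1}[h_i,x_{i+1}]$.

Every non-empty finite set of cells has a free edge. If the set contains some $r_i$, take $x_i$ for the least such $i$; otherwise take any $h_i$ in the set. Now lift a spherical diagram to the universal cover, and choose a free edge of the set of cells in its image. The two faces on either side of a preimage of this edge form a cancellable pair. So the presentation is diagrammatically reducible.

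Suppose that it has the Cohen--Lyndon property. Killing the conjugates of the second relator in the relation subgroup then amounts to killing part of a basis. So
\[
M=\langle h_i,x_i\mid x_i=[h_i,x_{i+1}],\ i\in\Z\rangle
\]
is free, and hence residually nilpotent. The element $x_0$ lies in every term of the lower central series of $M$, so it is trivial. But sending every $h_i$ to $(1\,2)$ and every $x_i$ to $(1\,2\,3)$ defines a homomorphism $M\to S_3$ under which $x_0$ survives, a contradiction.
\end{proof}

\end{document}
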